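\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\bw}{bw}

\title{Measuring Tree-Width of Matrices under Row Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matroid depth parameters determine the least tree-depth that a matrix can attain under row operations. We answer the corresponding question for dual and incidence tree-width. Over every field, a matrix whose column matroid has bounded branch-width and no long line as a minor is row-equivalent to a matrix of bounded dual tree-width, and hence to one with boundedly many nonzero entries in each column. For branch-width $k$ over the field with $q$ elements, we obtain the bound $2kq^k$ and show that a column with $q^{k-1}$ nonzero entries may be unavoidable. Over an infinite field, even branch-width two gives no bound. Finally, we prove that every graph of tree-width $k$ has a cycle basis whose intersection graph has tree-width $O(k)$. This improves the known polynomial bound on the basis number in terms of tree-width to a linear one.
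\end{abstract}

\section{Introduction}

Many algorithms for linear systems, integer programs and linear codes work on a graph that records where a matrix is nonzero. They are efficient when this graph has small tree-width or tree-depth. The graph, however, depends on how the system is written down, and row operations may change it completely. One therefore asks for the best graph among all row-equivalent matrices, and for a parameter of the column matroid that predicts it.

For tree-depth the answer is known. Chan, Cooper, Kouteck\'y, Kr\'al' and Pek\'arkov\'a~\cite{CCKKP} identified the least dual tree-depth with the contraction$^*$-depth of the column matroid. Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder~\cite{BKKPS} treated primal and incidence tree-depth. Balab\'an, Hlin\v{e}n\'y, Jedelsk\'y and Pek\'arkov\'a~\cite{BHJP} placed these parameters in one recursive framework and showed that they do not depend on the representation. Their central tool is the contraction of the \emph{guts} of a bipartition of the columns, that is, of the subspace spanned by both sides. This operation splits the matrix into a direct sum, and they prove that recursing on it is optimal.

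For tree-width the natural candidate is the branch-width $k$ of the matroid. For a matrix with $n$ columns, contracting the guts of balanced bipartitions gives dual tree-depth $O(k\log n)$. A bound independent of $n$ is classical when the branch-decomposition is path-like, where it comes from minimal-span generator matrices~\cite{KS}. Such a bound is also available for arbitrary trees if auxiliary variables may be added, as in tree realisations of codes~\cite{Forney,Kashyap} and in the theorem of Kwon and Oum on pivot-minors~\cite{KO}. To our knowledge, it has remained open whether row operations alone suffice, even for binary matrices, and even if one only asks for boundedly many nonzero entries per column.

One special case of this last question has received much attention. The \emph{basis number} of a graph is the least $s$ such that some cycle basis uses every edge at most $s$ times. Mac Lane~\cite{MacLane} proved that it is at most two exactly for planar graphs. Geniet and Giocanti~\cite{GG} recently bounded it by a function of tree-width, using the method of Boja\'nczyk and Pilipczuk~\cite{BP}. Miraftab, Morin and Yuditsky~\cite{MMY} bounded it by four times the path-width. Together, these two papers give a polynomial bound in terms of tree-width, which is the best that we know of.

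We settle the question over all fields. Branch-width controls the least dual and incidence tree-width exactly when the field is finite, and we determine the base of the resulting exponential bound. Over an infinite field, a bound is restored by excluding a long line. For cycle spaces of graphs we prove a linear bound. Our cutting step resembles the guts contraction of~\cite{BHJP}. It acts on individual rows instead of the whole matrix, so that its cost does not accumulate along the decomposition.

\section{Basic terminology and notation}\label{sec:terms}

We write $[n]=\{1,\dots,n\}$ and use $X-Y$ for set difference. In a rooted tree, every node counts as its own ancestor and descendant.

\subsection{Graphs}

Graphs are finite and simple, and $\tw(G)$ denotes tree-width. Every clique lies in a bag of every tree-decomposition, and $G$ has at most $\tw(G)\,|V(G)|$ edges.

For $X\subseteq E(G)$, let $G[X]$ be the subgraph formed by $X$ and its incident vertices. We call $X$ \emph{connected} if $G[X]$ is connected, and \emph{even} if all degrees in $G[X]$ are even. The even sets form the \emph{cycle space} over $\FF_2$. A \emph{cycle basis} is a basis of this space consisting of cycles. In the \emph{intersection graph} of an indexed family of edge sets, two members are adjacent if they share an edge.

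\subsection{Matrices}

Let $\A$ be a matrix over a field $\FF$ with columns indexed by $E$. Its \emph{dual graph} has the rows as vertices, and two rows are adjacent if they are both nonzero in some column. Its \emph{incidence graph} is the bipartite graph on rows and columns with an edge for every nonzero entry. The tree-widths of these graphs are denoted by $\tw_D(\A)$ and $\tw_I(\A)$. Their minima over all matrices row-equivalent to $\A$ are $\tw^*_D(\A)$ and $\tw^*_I(\A)$. Every column has at most $\tw_D(\A)+1$ nonzero entries.

Any basis of the row space $C\subseteq\FF^E$, padded with zero rows, gives a row-equivalent matrix. A nonzero vector of $C$ is \emph{elementary} if its support is inclusion-minimal. Every vector of $C$ is a combination of elementary vectors supported inside its own support, so basis exchange gives the following.

\begin{observation}\label{obs:elementary}
The vectors of a basis of $C$ can be replaced by elementary vectors so that no support gains an element and the result is again a basis.
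\end{observation}

In a cycle space, the elementary vectors are the cycles.

\subsection{Matroids}

We refer to Oxley~\cite{Oxley} for matroid terminology, and write $M(\A)$ for the column matroid. For $X\subseteq E$, let $\spn X$ be the span of the columns in $X$. The \emph{guts} and the \emph{order} of $X$ are
\[
\Gamma(X)=\spn X\cap\spn{E-X}\qquad\text{and}\qquad\lambda(X)=\dim\Gamma(X).
\]
A \emph{branch-decomposition} is a subcubic tree whose leaves are the elements of $E$. Each of its edges displays a bipartition of $E$, and its \emph{width} is the largest order of a displayed set. The \emph{branch-width} $\bw(\A)$ is the least such width, and it is $0$ if $|E|\le1$. As in~\cite{BHJP}, we do not add one to $\lambda$.

\begin{theorem}[Kung~\cite{Kung}]\label{thm:kung}
Let $\ell\ge2$. A simple matroid of rank $w$ with no $U_{2,\ell+2}$-minor has at most $(\ell^w-1)/(\ell-1)\le\ell^w$ elements.
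\end{theorem}

One direction of the comparison between our parameters is standard.

\begin{lemma}\label{lem:easy}
Every matrix satisfies $\bw(\A)\le\tw^*_I(\A)+1\le\tw^*_D(\A)+2$.
\end{lemma}

\begin{proof}
Row operations preserve branch-width, so we may drop the stars. Given a tree-decomposition of the dual graph, add for each column a leaf bag consisting of the column and the rows that are nonzero in it. This proves the second inequality.

For the first, take a tree-decomposition of the incidence graph and attach each column as a new leaf to a node whose bag contains it. Refine and prune the tree to a branch-decomposition. Each displayed bipartition $(X,Y)$ groups the branches at one original node, say with bag $S$. No row outside $S$ is nonzero on both $X-S$ and $Y-S$. Hence $\spn{X-S}\cap\spn{Y-S}$ has dimension at most the number of rows in $S$. Restoring a column of $S$ raises this dimension by at most one, so $\lambda(X)\le|S|$.
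\end{proof}

\section{Technical overview}\label{sec:overview}

We first collect the results and explain the ideas behind them. The proofs follow in Sections~\ref{sec:cutting}--\ref{sec:graphs}.

\paragraph*{Tree-width under row operations}
The question is whether Lemma~\ref{lem:easy} has a converse.

\begin{problem}\label{prob:main}
For which fields is $\tw^*_D(\A)$, or at least $\tw^*_I(\A)$, bounded by a function of $\bw(\A)$? How fast must such a function grow?
\end{problem}

The primal graph, in which two columns are adjacent when they share a row, has no such bound: a single row of ones has branch-width one and a complete primal graph. For the other two graphs we prove the following.

\begin{theorem}[Sections~\ref{sub:finite} and~\ref{sec:lower}]\label{thm:finite}
Let $q$ be a prime power.
\begin{enumerate}[(a)]
\item If $k\ge1$ and $\A$ is a matrix over $\FF_q$ with $\bw(\A)\le k$, then $\tw^*_D(\A)<2kq^k$.
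\item For every $k\ge2$ there is a matrix $\A$ over $\FF_q$ with $\bw(\A)\le k$ such that every row-equivalent matrix has a column with at least $q^{k-1}$ nonzero entries, and has incidence tree-width at least $q^{k-1}/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sections~\ref{sub:general} and~\ref{sec:lower}]\label{thm:general}
\leavevmode
\begin{enumerate}[(a)]
\item There is a computable function $f$ with the following property. If $k\ge1$, $\ell\ge2$, and $\A$ is a matrix over any field such that $\bw(\A)\le k$ and $M(\A)$ has no $U_{2,\ell+2}$-minor, then $\tw^*_D(\A)\le f(k,\ell)$.
\item Over every infinite field, $\tw^*_D$ and $\tw^*_I$ are unbounded on matrices of branch-width at most two.
\end{enumerate}
\end{theorem}

The picture differs from that for tree-depth in two ways. The dual and incidence parameters are functionally equivalent over each finite field, whereas their depth versions are not~\cite{BHJP}. Also, the field now matters.

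\paragraph*{From depth to width}
Contracting the guts $\Gamma(X)$ turns $M(\A)$ into the direct sum of $M(\A)/X$ and $M(\A)/(E-X)$; this is the step used in~\cite{BHJP}. In terms of rows, it says that a row which vanishes on $\Gamma(X)$ can be cut into two rows, one on each side. The recursion of~\cite{BHJP} sets aside $\lambda(X)$ rows that do not vanish there, and never cuts them. This is why its cost adds up along a branch.

We instead choose a bounded number $N$ of dense rows, and cut each of them at every edge of the branch-decomposition on whose guts it vanishes. The fragments of one row occupy disjoint subtrees, so all fragments together have dual tree-width less than $N$. The task is to choose the rows so that the fragments span the row space. Over a finite field this can be done with $k$ affine subspaces of dimension at most $k+1$. Over other fields we use the excluded line to bound the number of ways in which different guts meet.

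\paragraph*{Connection to cycle bases of graphs}
If the rows of a binary matrix form a cycle basis of $G$, then its dual graph is the intersection graph of that basis. The exponential growth in Theorem~\ref{thm:finite} does not occur here.

\begin{theorem}[Section~\ref{sec:graphs}]\label{thm:graphs}
Every graph of tree-width at most $k$ has a cycle basis whose intersection graph has tree-width less than $58(k+1)$. In particular, its basis number is at most $58(k+1)$.
\end{theorem}

The first statement is optimal up to a constant factor. This follows from Lemma~\ref{lem:easy}, because branch-width is self-dual and the branch-width of the cycle matroid of $G$ is $\Theta(\tw(G))$ for graphs with a cycle~\cite{HW}.

\section{Cutting rows along guts}\label{sec:cutting}

Throughout this section and the next, $\A$ is a matrix with row space $C$ and column space $V=\spn E$, and $\bw(\A)\le k$ for some $k\ge1$. We identify $c\in C$ with the linear functional on $V$ that takes the value $c_e$ at the column $e$. Every functional on $V$ arises in this way. We will use that functionals on two subspaces have a common extension to $V$ if and only if they agree on the intersection.

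For $X\subseteq E$, let $c[X]$ be the vector that agrees with $c$ on $X$ and is zero elsewhere. The guts contraction of~\cite{BHJP} has the following analogue for rows.

\begin{lemma}\label{lem:guts}
For $c\in C$ and $X\subseteq E$, we have $c[X]\in C$ if and only if $c$ vanishes on $\Gamma(X)$.
\end{lemma}

\begin{proof}
Both conditions say that the restriction of $c$ to $\spn X$ and the zero functional on $\spn{E-X}$ have a common extension.
\end{proof}

By rooting a branch-decomposition, we fix a rooted binary tree $T$ with leaf set $E$ such that $\lambda(E_v)\le k$ for every node $v$. Here $E_v$ is the set of leaves below $v$. Write $\Gamma_v=\Gamma(E_v)$, which is zero at the root. Let $C_v$ consist of the vectors of $C$ supported in $E_v$, that is, of the functionals vanishing on $\spn{E-E_v}$. Put $C_v^-=C_a+C_b$ if $v$ has children $a$ and $b$, and $C_v^-=0$ if $v$ is a leaf.

We have $\dim C_v/C_v^-\le k$. This is clear for a leaf. For an inner node, Lemma~\ref{lem:guts} shows that every $c\in C_v$ vanishing on $\Gamma_a$ lies in $C_v^-$. We may thus fix vectors
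\[
g_{v,1},\dots,g_{v,k}\in C_v
\]
that span $C_v$ modulo $C_v^-$.

\begin{definition}
A vector $c\in C$ \emph{realises} the pair $(v,j)$ if $c$ vanishes on $\Gamma_v$ and $c[E_v]-g_{v,j}\in C_v^-$.
\end{definition}

\begin{lemma}\label{lem:cutting}
Suppose that each pair $(v,j)\in V(T)\times[k]$ is realised by at least one of $c_1,\dots,c_N\in C$. Then $\tw^*_D(\A)<N$.
\end{lemma}

\begin{proof}
Call a node $v$ a \emph{break} of $c_i$ if $c_i$ vanishes on $\Gamma_v$. The root is always a break. For a break $v$, let $T_{i,v}$ be the subtree formed by the nodes whose nearest ancestor among the breaks of $c_i$ is $v$. For fixed $i$, these subtrees partition $V(T)$.

Define the \emph{fragment} $c_{i,v}=c_i[E\cap V(T_{i,v})]$. If $u_1,\dots,u_s$ are the topmost breaks of $c_i$ strictly below $v$, then
\[
c_{i,v}=c_i[E_v]-c_i[E_{u_1}]-\dots-c_i[E_{u_s}].
\]
By Lemma~\ref{lem:guts}, $c_{i,v}$ lies in $C_v$ and is congruent to $c_i[E_v]$ modulo $C_v^-$. So every $g_{v,j}$ is congruent to a fragment modulo $C_v^-$. By induction from the leaves, the span of the fragments contains every $C_v$, and hence it equals $C$.

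Choose a basis of $C$ among the fragments, and place each chosen $c_{i,v}$ in the bags of the nodes of $T_{i,v}$. Every bag has at most $N$ members. All chosen fragments that are nonzero in a column $e$ lie in the bag of the leaf $e$. We thus have a tree-decomposition of the dual graph of width less than $N$.
\end{proof}

We will construct $c_1,\dots,c_N$ by processing the nodes of $T$, each before its children. While processing $w$, we only add vectors of $C_w$. The next lemma shows that this does not undo earlier work.

\begin{lemma}\label{lem:stable}
Let $c\in C$, $d\in C_w$, and let $v$ be a node that is not a proper descendant of $w$. Then $c+d$ and $c$ agree on $\Gamma_v$. If moreover $v\ne w$ and $c$ realises $(v,j)$, then so does $c+d$.
\end{lemma}

\begin{proof}
If $v$ is an ancestor of $w$, then $\Gamma_v\subseteq\spn{E-E_v}\subseteq\spn{E-E_w}$. If $v$ and $w$ are incomparable, then $\Gamma_v\subseteq\spn{E_v}\subseteq\spn{E-E_w}$. In both cases $d$ vanishes on $\Gamma_v$. For $v\ne w$, we have $d[E_v]=d\in C_v^-$ in the first case and $d[E_v]=0$ in the second.
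\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Finite fields}\label{sub:finite}

Let $\FF=\FF_q$. Put $m=k$ if $q\ge3$, and $m=k+1$ if $q=2$. Then
\begin{equation}\label{eq:m}
2\cdot\frac{q^k-1}{q-1}<q^m\le2q^k .
\end{equation}

\begin{lemma}\label{lem:affine}
For each $j\in[k]$ there is an affine map $\Phi\colon\FF^m\to C$ such that, for every node $v$, some vector in the image of $\Phi$ realises $(v,j)$.
\end{lemma}

\begin{proof}
Call $x\in V$ \emph{active} if the affine function $z\mapsto\Phi(z)(x)$ is not constant. We start with $\Phi=0$ and maintain the following invariant: if $v$ is the root or its parent has been processed, then all nonzero vectors of $\Gamma_v$ are active. It holds initially because the guts at the root are zero. We process a node $v$ in two steps.

The first step is performed only if $v$ has children $a$ and $b$. Choose a linear map $\psi\colon\FF^m\to C_v$ uniformly at random, and consider a nonzero $x\in\Gamma_a\cup\Gamma_b$. Note that $x\in\spn{E_v}$.
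\begin{itemize}
\item If $x\in\spn{E-E_v}$, then $x\in\Gamma_v$. So $x$ is active for $\Phi$, and also for $\Phi+\psi$, since $C_v$ vanishes on $x$.
\item Otherwise, some vector of $C_v$ is nonzero on $x$. Then $z\mapsto\psi(z)(x)$ is a uniformly random linear functional on $\FF^m$. So $x$ fails to be active for $\Phi+\psi$ with probability exactly $q^{-m}$.
\end{itemize}
Activity is invariant under nonzero scaling, and $\Gamma_a\cup\Gamma_b$ contains at most $2(q^k-1)/(q-1)$ one-dimensional subspaces. By~\eqref{eq:m}, some $\psi$ makes all nonzero vectors of $\Gamma_a\cup\Gamma_b$ active. Replace $\Phi$ by $\Phi+\psi$.

In the second step, consider the affine map from $\FF^m$ to the dual space of $\Gamma_v$ that sends $z$ to the restriction of $\Phi(z)$. The transpose of its linear part is injective, because all nonzero vectors of $\Gamma_v$ are active. Hence the map is surjective, and some $\Phi(z_v)$ vanishes on $\Gamma_v$. By Lemma~\ref{lem:guts}, the vector $g_{v,j}-\Phi(z_v)[E_v]$ belongs to $C_v$. Add this constant vector to $\Phi$. No vector changes its activity, and $\Phi(z_v)$ now realises $(v,j)$.

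By Lemma~\ref{lem:stable}, both steps preserve the invariant at the other nodes, as well as all pairs realised earlier.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(a)]
The images of the $k$ maps from Lemma~\ref{lem:affine} contain at most $kq^m\le2kq^k$ vectors in total. Apply Lemma~\ref{lem:cutting}.
\end{proof}

The proof is algorithmic. For fixed $k$ and $q$, the tree $T$ can be found in cubic time~\cite{HO}; see also~\cite{CKO}. Since $C_v^-$ vanishes on $\Gamma_a\cup\Gamma_b$, it suffices to try the at most $q^{km}$ linear maps $\psi$ into a fixed complement of $C_v^-$ in $C_v$. The new matrix can therefore be computed in fixed-parameter time with parameters $k$ and $q$.

Geelen, Gerards and Whittle~\cite{GGW} proved that $\FF_q$-representable matroids with no minor isomorphic to the cycle matroid of a fixed planar graph have bounded branch-width. Planar graphs themselves have unbounded branch-width. Together with Lemma~\ref{lem:easy}, this gives a characterisation.

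\begin{corollary}
Let $\mathcal M$ be a minor-closed class of $\FF_q$-representable matroids. Then $\tw^*_D$ is bounded on the $\FF_q$-representations of members of $\mathcal M$ if and only if $\mathcal M$ omits the cycle matroid of some planar graph. The same holds for $\tw^*_I$.
\end{corollary}

\subsection{Arbitrary fields}\label{sub:general}

Over an infinite field, we can no longer afford a row for every functional on $\Gamma_u$. We keep track only of those subspaces of $\Gamma_u$ on which rows will have to vanish further down. For a node $u$, define
\[
\Y_u=\{\spn{E_v}\cap\spn{E-E_u}: v\text{ is a descendant of }u\}.
\]
The members of $\Y_u$ are subspaces of $\Gamma_u$, and $\Gamma_u$ is one of them.

\begin{lemma}\label{lem:requests}
If $|\Y_u|\le p$ for every node $u$, then $\tw^*_D(\A)<(2p+k)^{k+1}$.
\end{lemma}

\begin{proof}
Put $B=2p+k$ and $n(i)=B^{k+1-i}$ for $0\le i\le k+1$. We start with $N=n(0)$ zero vectors $c_1,\dots,c_N$ and maintain the following invariant: if $u$ is the root or its parent has been processed, then for each $Y\in\Y_u$ at least $n(\dim Y)$ of the vectors vanish on $Y$. It holds initially, since $\Y_u=\{0\}$ at the root.

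To process $u$, we list at most $B$ \emph{requests}, each with a \emph{base} in $\Y_u$.
\begin{itemize}
\item For each $j\in[k]$, there is a request to realise $(u,j)$. Its base is $\Gamma_u$.
\item Let $a$ be a child of $u$, and let $Y'=\spn{E_v}\cap\spn{E-E_a}$ belong to $\Y_a$. Then
\[
Y:=Y'\cap\spn{E-E_u}=\spn{E_v}\cap\spn{E-E_u}
\]
belongs to $\Y_u$. If $Y\ne Y'$, there is a request to vanish on $Y'$, with base $Y$.
\end{itemize}

We give each request with base $Y$ a set of $n(\dim Y+1)$ indices $i$ such that $c_i$ vanishes on $Y$, and we make these sets pairwise disjoint. To do so, serve the requests in non-increasing order of the dimension of the base. When a base of dimension $t$ is reached, at most $(B-1)\,n(t+1)$ indices have been used. The invariant offers $n(t)=B\,n(t+1)$ suitable indices, so enough remain.

For a request to realise $(u,j)$, take one of its indices $i$ and add $g_{u,j}-c_i[E_u]$ to $c_i$. This vector lies in $C_u$ by Lemma~\ref{lem:guts}.

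For a request to vanish on $Y'$, consider each of its indices $i$. The functional $-c_i$ on $Y'$ and the zero functional on $\spn{E-E_u}$ agree on the intersection $Y$. A common extension lies in $C_u$, and we add it to $c_i$. Afterwards, at least $n(\dim Y+1)\ge n(\dim Y')$ vectors vanish on $Y'$.

If $Y'\in\Y_a$ made no request, then $Y'\in\Y_u$. No value on $\Gamma_u$ has changed, so the required number of vectors still vanish on $Y'$. Thus the invariant holds at the children of $u$, and Lemma~\ref{lem:stable} preserves everything else. After all nodes have been processed, Lemma~\ref{lem:cutting} applies.
\end{proof}

It remains to bound $|\Y_u|$. For fixed $k$ and $\ell$, put $s(w)=2^{\ell^w}$ and define
\[
h(w,0)=s(w),\qquad h(w,j)=s(w)+h\bigl(w+k\,s(w),\,j-1\bigr).
\]

\begin{lemma}\label{lem:traces}
Assume that $M(\A)$ has no $U_{2,\ell+2}$-minor. Let $X_1,\dots,X_t\subseteq E$ be pairwise disjoint sets of order at most $k$. Let $W$ be a subspace of $\spn{E-\bigcup_iX_i}$ of dimension at most $w$. Suppose that the subspaces $\spn{X_i}\cap W$ are pairwise distinct, and that each $\Gamma(X_i)$ has an image of dimension at most $j$ in $V/W$. Then $t\le h(w,j)$.
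\end{lemma}

\begin{proof}
Call $J\subseteq[t]$ \emph{free} if the images in $V/W$ of the spaces $\Gamma(X_i)$, $i\in J$, form a direct sum. We first show that a free set $J$ has at most $s(w)$ elements.

Suppose that $\sum_{i\in J}x_i\in W$ with $x_i\in\spn{X_i}$. Each $x_i$ then also lies in $\spn{E-X_i}$, and so in $\Gamma(X_i)$. Since $J$ is free, each $x_i$ lies in $W$. Hence the images of the spaces $\spn{X_i}$, $i\in J$, form a direct sum as well.

For $i\in J$, choose $I_i\subseteq X_i$ that maps bijectively to a basis of the image of $\spn{X_i}$, and let $I=\bigcup_{i\in J}I_i$. Then
\[
\spn{X_i}=\spn{I_i}\oplus(\spn{X_i}\cap W)\qquad\text{and}\qquad\spn I\cap W=0.
\]
So $W$ embeds in $V/\spn I$, where the columns of $X_i-I_i$ span the image of $\spn{X_i}\cap W$. The restriction of $M(\A)/I$ to $\bigcup_{i\in J}(X_i-I_i)$ therefore has rank at most $w$. By Theorem~\ref{thm:kung} it has at most $\ell^w$ points, and sets of these points span at most $s(w)$ different subspaces. This proves $|J|\le s(w)$.

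We now use induction on $j$. If $j=0$, then $[t]$ is free. Otherwise, take a maximal free set $J$ and put $W'=W+\sum_{i\in J}\Gamma(X_i)$. This space has dimension at most $w+k\,s(w)$ and lies in the span of the columns outside $\bigcup_{i\notin J}X_i$. For $i\notin J$, maximality implies that the image of $\Gamma(X_i)$ in $V/W$ meets $W'/W$ nontrivially. So its image in $V/W'$ has dimension at most $j-1$. The subspaces $\spn{X_i}\cap W'$ are distinct because their intersections with $W$ are. By induction, $t-|J|\le h(w+k\,s(w),j-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Fix a node $u$ and a dimension between $0$ and $k$. For each member of $\Y_u$ of this dimension, choose a descendant $v$ of $u$ that defines it; the member is then $\spn{E_v}\cap\Gamma_u$. Comparable nodes define nested subspaces, so the chosen nodes are pairwise incomparable and their sets $E_v$ are disjoint. By Lemma~\ref{lem:traces} with $W=\Gamma_u$, there are at most $h(k,k)$ of them. Thus $|\Y_u|\le(k+1)h(k,k)$, and Lemma~\ref{lem:requests} finishes the proof.
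\end{proof}

\subsection{Connection to integer programming}

For constraint matrices, the size of the entries matters as well. When subdeterminants are bounded, we can control it and also avoid the large function $f$ above.

\begin{corollary}
Let $\A$ be an integer matrix with $r$ rows and rank $r$, all of whose $r\times r$ subdeterminants have absolute value at most $D$. If $\bw(\A)\le k$ with $k\ge1$, then $\A$ is row-equivalent over $\mathbb Q$ to an integer matrix with entries of absolute value at most $D$ and dual tree-width less than $2k(2D)^k$.
\end{corollary}

\begin{proof}
Choose a prime $p$ with $D<p\le2D$. Reducing $\A$ modulo $p$ does not change its matroid. By Theorem~\ref{thm:finite}(a) and Observation~\ref{obs:elementary}, the row space over $\FF_p$ has a basis of elementary vectors with dual tree-width less than $2kp^k$.

The support of such a vector $c$ is the complement of a hyperplane of the matroid. Take a basis $I$ of this hyperplane, and let $y_e$ be the determinant of the columns of $I$ followed by the column $e$. Cofactor expansion shows that $y$ is an integer combination of the rows of $\A$. Its entries have absolute value at most $D$, and it has the same support as $c$, also modulo $p$. As $c$ is elementary, $y$ reduces to a nonzero multiple of $c$. The $r$ vectors $y$ obtained in this way are independent modulo $p$, and hence over $\mathbb Q$. They are the rows of the required matrix.
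\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds come from one construction, in which a row that is nonzero at a node stays nonzero at all but at most one of its children.

Let $k\ge2$, $\Delta\ge2$ and $h\ge1$. Assume that $\FF$ is finite or $k=2$, and that $\FF^k$ has at least $\Delta$ hyperplanes. Take the complete $\Delta$-ary rooted tree whose leaves have height $0$ and whose root $\rho$ has height $h$. Let $V$ be the direct sum of a $(k-1)$-dimensional space $P_\rho$ and of one line $\spn{e_t}$ for each inner node $t$.

Going down from the root, put $V_t=P_t\oplus\spn{e_t}$ for each inner node $t$. Assign distinct hyperplanes $P_u$ of $V_t$ to its $\Delta$ children $u$. For each leaf $t$, create one column spanning each one-dimensional subspace of $P_t$, keeping the columns of different leaves as separate elements. Two distinct hyperplanes span $V_t$, so by induction the columns span $V$. Let $\A$ be the resulting matrix, written in a basis of $V$.

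\begin{lemma}\label{lem:lower}
We have $\bw(\A)\le k$. Moreover, in every matrix row-equivalent to $\A$, the number of pairs of a row $c$ and a leaf $t$ such that $c$ does not vanish on $P_t$ is at least
\[
\Delta^h(\Delta-1)\bigl(1-(1-1/\Delta)^h\bigr).
\]
\end{lemma}

\begin{proof}
Attach the columns to their leaves and refine the tree to a binary one. A set of columns of one leaf has rank at most $k-1$. Any other set $X$ below a node of the new tree consists of the columns below some children of an inner node $t$. Let $Q$ be spanned by the vectors $e_u$ in the subtrees of these children. Let $Q'$ be spanned by $P_\rho$ and all remaining vectors $e_u$. Then $V=Q\oplus Q'$ and $V_t\subseteq Q'$, while $\spn X\subseteq V_t\oplus Q$ and $\spn{E-X}\subseteq Q'$. Hence $\Gamma(X)\subseteq V_t$, and $\bw(\A)\le k$.

Define the \emph{weight} of a row as the number of leaves $t$ for which it does not vanish on $P_t$. A nonzero functional on $V_t$ vanishes on only one hyperplane. By induction, a row that does not vanish on $V_t$, with $t$ of height $i$, has weight at least $(\Delta-1)^i$.

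For $i\in[h]$, let $m_i$ be the number of nodes of height at least $i$. Their spaces $V_t$ span a space of dimension at least $m_i$. The rows span the dual space of $V$, so at least $m_i$ rows do not vanish on this space. Each of them has weight at least $(\Delta-1)^i$. Sorting the rows by weight, we find that the total weight is at least
\[
\sum_{i=1}^h\Delta^{h-i}(\Delta-1)^i=\Delta^h(\Delta-1)\bigl(1-(1-1/\Delta)^h\bigr).\qedhere
\]
\end{proof}

The matrix $\A$ has no more rows than columns. So if a row-equivalent matrix has incidence tree-width $w$, then its columns have at most $2w$ nonzero entries on average.

\begin{proof}[Proof of Theorem~\ref{thm:finite}(b)]
Use all $\Delta=(q^k-1)/(q-1)$ hyperplanes. Each leaf has $(q^{k-1}-1)/(q-1)$ columns, and a nonzero functional on $P_t$ is nonzero on $q^{k-2}$ of them. Since $\Delta-1=q(q^{k-1}-1)/(q-1)$, Lemma~\ref{lem:lower} shows that the average number of nonzero entries per column is at least
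\[
q^{k-1}\bigl(1-(1-1/\Delta)^h\bigr).
\]
For large $h$ this exceeds $q^{k-1}-1$. Both claims follow by integrality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Take $k=2$ and $h=\Delta$, with $\Delta$ arbitrarily large. Each leaf has one column. By Lemma~\ref{lem:lower}, the columns of every row-equivalent matrix have at least $(\Delta-1)/2$ nonzero entries on average. Hence $\tw^*_I(\A)\ge(\Delta-1)/4$, and Lemma~\ref{lem:easy} gives the claim for $\tw^*_D$.
\end{proof}

The last matrices have $n=\Delta^\Delta$ columns, so the lower bound is $\Omega(\log n/\log\log n)$. Over infinite fields, the $O(\log n)$ bound inherited from tree-depth is thus close to optimal.

\section{Cycle bases of graphs}\label{sec:graphs}

We prove Theorem~\ref{thm:graphs} by constructing the cycles from the top down. A cycle that enters a part of the graph leaves a demand there, asking for two boundary vertices to be joined. We must keep the number of demands bounded.

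We use an idea of Boja\'nczyk and Pilipczuk~\cite{BP}, which Geniet and Giocanti~\cite{GG} applied to cycle bases. One opens up all parts that separate two given vertices, obtains a path-like structure, and spreads the demands between these two vertices over two routes. Our new point is that a single well-chosen pair of vertices relieves a constant fraction of \emph{all} demands.

We may assume that $G$ is connected and has an edge. Let $\tw(G)\le k$ and put $b=k+1\ge2$.

\subsection{Pieces and demands}

For $F\subseteq X\subseteq E(G)$, let $\partial_XF$ be the set of vertices incident with both $F$ and $X-F$. Write $\partial F=\partial_{E(G)}F$, and note that $\partial_XF\subseteq\partial F$. The boundary of a Boolean combination of subsets of $X$ is contained in the union of their boundaries.

Take a rooted tree-decomposition of width at most $k$, and assign each edge to one node whose bag contains its ends. Let $F_t$ be the set of edges assigned to descendants of $t$. The \emph{pieces} are the single edges and the edge sets of the components of the graphs $G[F_t]$. Pieces are connected, any two are nested or disjoint, and $E(G)$ is a piece. The \emph{children} of a piece with at least two edges are the maximal pieces properly contained in it. They partition it.

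\begin{observation}\label{obs:pieces}
If $F$ is a union of children of one piece, then $|\partial F|\le b$. In particular, $|\partial X|\le b$ for every piece $X$.
\end{observation}

\begin{proof}
Let $Y$ be a piece with at least two edges, and let $t$ be the deepest node such that $Y$ is a component of $G[F_t]$. Each child of $Y$ is an edge assigned to $t$, or a component of $G[F_{t'}]$ for a child $t'$ of $t$. Its boundary therefore lies in the bag of $t$.
\end{proof}

A \emph{demand} for a piece $X$ is a pair $xy$ of distinct vertices of $\partial X$. Demands may be repeated and are counted with multiplicity. A set $W\subseteq X$ \emph{separates} $xy$ if every $x$--$y$ path in $G[X]$ uses an edge of $W$.

\begin{lemma}\label{lem:linear}
Let $W_1,\dots,W_s\subseteq X$ be pairwise disjoint connected sets, each separating $xy$. Let $L_i$ be the edge set of the component containing $x$ after the edges of $W_i$ are deleted from $G[X]$. The sets can be numbered so that, for all $i<j$,
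\[
L_i\cup W_i\subseteq L_j\qquad\text{and}\qquad W_j\cap L_i=\emptyset.
\]
With this numbering, a path in $G[X]$ that uses edges of $W_1$ and of $W_s$ uses an edge of every $W_i$.
\end{lemma}

\begin{proof}
A connected subset of $X-W_i$ is contained in $L_i$ or is disjoint from it. Number the sets in the order of their first edges on an $x$--$y$ path $P$ in $G[X]$, and let $i<j$. The path reaches $W_i$ before it uses $W_j$, so $W_i\subseteq L_j$.

Suppose that $W_j$ meets $L_i$, so that also $W_j\subseteq L_i$. If the last edge of $P$ in $W_i\cup W_j$ belongs to $W_j$, then the rest of $P$ shows that $W_i$ does not separate $xy$. If it belongs to $W_i$, then $W_j$ does not separate $xy$. Hence $W_j\cap L_i=\emptyset$, and this gives $L_i\subseteq L_j$.

Finally, let $1<i<s$. A path that meets $W_1\subseteq L_i$ and avoids $W_i$ lies in $L_i$, so it misses $W_s$.
\end{proof}

\begin{lemma}\label{lem:frontier}
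Let $X$ be a piece with at least two edges and with $d$ demands. Then $X$ can be partitioned into smaller pieces $U_1,\dots,U_m$ such that
\begin{enumerate}[(i)]
\item every $U_i$ with at least two edges separates at most $2d/3$ demands, and
\item $|\partial_X(U_1\cup\dots\cup U_i)|\le4b$ for all $i\in[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d=0$, take the children of $X$ in any order. Assume that $d>0$, and call a piece contained in $X$ \emph{heavy} if it separates more than $2d/3$ demands. The piece $X$ is heavy, and the minimal heavy pieces are pairwise disjoint.

Choose a demand $xy$ separated by as many minimal heavy pieces as possible. We claim that all of them separate it. Number those that do as in Lemma~\ref{lem:linear}, and suppose that a minimal heavy piece $W$ does not. Any three heavy pieces separate a common demand. So some demand is separated by $W$ and by the first and the last numbered piece. By Lemma~\ref{lem:linear}, it is separated by all numbered pieces, which contradicts the choice of $xy$. Consequently, every heavy piece separates $xy$.

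Call a piece contained in $X$ \emph{open} if it has at least two edges and separates $xy$. The piece $X$ is open, and so is every piece between an open piece and $X$. Let $\mathcal U$ consist of the children of open pieces that are not open themselves. Then $\mathcal U$ partitions $X$ and satisfies~(i).

To order $\mathcal U$, apply Lemma~\ref{lem:linear} to the minimal open pieces $W_1,\dots,W_s$. Put $L_0=\emptyset$, $L_{s+1}=X$, and $S_i=L_{i+1}-L_i$ for $0\le i\le s$. For $i\in[s]$ we have $W_i\subseteq S_i$ and $\partial_XL_i\subseteq\partial W_i$. A member of $\mathcal U$ either lies in some $W_i$ or is disjoint from all of them. As it is connected, it lies in one set $S_i$.

We claim that the parent $Y$ of a member $U\subseteq S_i$ contains $W_i$ or $W_{i+1}$, where undefined sets are ignored. Otherwise, $Y$ is disjoint from both and contains some other $W_j$. If $j<i$, then the connected set $Y$ meets $L_i$ and so lies in $L_i$. If $j>i+1$, then $Y$ is not contained in $L_{i+1}$ and so is disjoint from it. Both cases contradict $U\subseteq S_i$.

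For $i\ge1$, let $Z_i$ be the largest open piece that contains $W_i$ but not $W_{i+1}$; thus $Z_s=X$. Put $Z_0=\emptyset$. Divide the members of $\mathcal U$ in $S_i$ into two groups, those inside $Z_i$ and those outside it. The parents of the first group all contain $W_i$, and those of the second all contain $W_{i+1}$. So the parents in each group form a chain under inclusion.

Sort each group by increasing parent. Consider an initial part of a group, and let $Y$ be the parent of its last member. The union of this part equals the union of the whole group intersected with a union $F$ of children of $Y$. Indeed, take for $F$ the children of $Y$ listed so far, together with the child of $Y$ that contains all smaller parents in the chain, if there are any.

Now list the two groups of $S_0$, then those of $S_1$, and so on. The union of any prefix is a Boolean combination of four sets $L_i$, $L_{i+1}$, $Z_i$ and $F$. Each of them has at most $b$ boundary vertices in $X$ by Observation~\ref{obs:pieces}. This proves~(ii).
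\end{proof}

\subsection{Routing the demands}

Keep the notation of Lemma~\ref{lem:frontier}. Let $H$ be the bipartite graph with the vertices of $G[X]$ on one side and the nodes $U_1,\dots,U_m$ on the other, in which $U_i$ is adjacent to the vertices of $G[U_i]$. Since pieces are connected, $H$ is connected. For the same reason, $U_i$ separates a demand exactly when deleting the node $U_i$ disconnects the ends of that demand in $H$.

\begin{lemma}\label{lem:routes}
One can choose for each of the $d$ demands a path in $H$ between its ends, so that every $U_i$ with at least two edges lies on at most $5d/6+b/4$ of these paths.
\end{lemma}

\begin{proof}
Greedily pair up demands that share an end. The unpaired demands form a matching on $\partial X$, so there are at most $b/2$ of them. Route these arbitrarily.

For a pair $xy$, $xz$, where possibly $y=z$, add a sink with two arcs of capacity one, from $y$ and from $z$. Give a node $U_i$ capacity two if it separates both demands, and capacity one otherwise. All other capacities are infinite. Removing one arc or node of capacity one leaves the sink reachable from $x$, so there is an integral flow of value two. It yields an $x$--$y$ path and an $x$--$z$ path which share a node $U_i$ only if $U_i$ separates both demands.

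Let $U_i$ have at least two edges. At least $d/3$ demands are not separated by $U_i$, and they occur in at least $(d/3-b/2)/2$ pairs. In each of these pairs, some path avoids $U_i$. This leaves at most $5d/6+b/4$ paths through $U_i$.
\end{proof}

The \emph{interval} of a cycle of $H$ is the smallest interval of $[m]$ containing all $i$ such that the cycle passes through $U_i$. The next lemma is the classical minimal-span argument~\cite{KS}; compare also~\cite{MMY}.

\begin{lemma}\label{lem:span}
The graph $H$ has a cycle basis such that every $i\in[m]$ lies in at most $8b$ intervals of its cycles.
\end{lemma}

\begin{proof}
Order the edges of $H$, starting with those at $U_1$, then those at $U_2$, and so on. Choose a basis of the cycle space that minimises the sum of the distances between the first and the last edge of its members. The first edges are then distinct, and so are the last edges; otherwise, adding one member to another would decrease the sum. Thus a nonempty sum of members starts at the earliest first edge and ends at the latest last edge of its summands.

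Fix $i$, and call an edge \emph{left} if it is incident with one of $U_1,\dots,U_i$, and \emph{right} otherwise. In an even set, every vertex of odd left degree belongs to $\partial_X(U_1\cup\dots\cup U_i)$. Suppose that more than $4b$ members have both left and right edges. Then a nonempty sum of such members has all left degrees even, so it is cut into an even left part and an even right part. By the previous paragraph, each part is a sum of members lying entirely on its side. This contradicts independence.

By Observation~\ref{obs:elementary}, we can replace the members by cycles contained in them. A cycle passes through at least two nodes $U_j$. So if its interval contains $i$, it crosses the cut just before $U_i$ or the cut just after it. Each cut is crossed by at most $4b$ cycles.
\end{proof}

A \emph{join} for a demand $xy$ is an edge set whose vertices of odd degree are exactly $x$ and $y$.

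\begin{proposition}\label{prop:induction}
Let $X$ be a piece with $d$ demands, where $d\le50b$ if $|X|\ge2$, and $d\le58b$ if $|X|=1$. There is an indexed family of subsets of $X$ consisting of one join for each demand and of even sets that span the cycle space of $G[X]$. Moreover, the family can be chosen so that its intersection graph has a tree-decomposition with bags of size at most $58b$, in which one bag contains all the joins.
\end{proposition}

\begin{proof}
We use induction on $|X|$. If $|X|=1$, then $X$ is a join for every demand, and one bag suffices.

Otherwise, take the partition from Lemma~\ref{lem:frontier}, the $d$ paths from Lemma~\ref{lem:routes} and the cycles from Lemma~\ref{lem:span}. We call these paths and cycles \emph{routes}. A route through $U_i$ enters and leaves it at two distinct vertices. Each of them is incident with another piece $U_j$ or belongs to $\partial X$, so the two vertices form a demand for $U_i$. Every $U_i$ receives at most $d+8b\le58b$ demands. If $|U_i|\ge2$, it receives at most
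\[
\tfrac56\cdot50b+\tfrac b4+8b<50b
\]
demands. We may therefore apply the induction hypothesis to each $U_i$.

The \emph{lift} of a route is the union of the joins provided for it in the pieces through which it passes. The lift of a path is a join for its demand, and the lift of a cycle is even. Our family consists of the lifts and of the even sets provided in $U_1,\dots,U_m$.

We check that its even sets span the cycle space. For an even set $F\subseteq X$, let $\pi(F)$ consist of those edges $vU_i$ of $H$ for which $v$ has odd degree in $F\cap U_i$. The map $\pi$ is linear, its values are even in $H$, and it sends the lift of a cycle to that cycle. After adding suitable lifts to $F$, we may thus assume that $\pi(F)=\emptyset$. Then every $F\cap U_i$ is even, and it is spanned by the sets provided in $U_i$.

For the tree-decomposition, start with a path $t_1\dots t_m$. The bag of $t_i$ contains the lifts of all $d$ paths and the lifts of the cycles whose interval contains $i$. It has at most $58b$ members. In the tree-decomposition provided for $U_i$, replace each join by the lift of its route. Attach this decomposition to $t_i$ at the bag that contains all its joins.

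The bags containing any given member form a subtree. Two members that share an edge of $U_i$ lie in a common bag of the decomposition for $U_i$. Finally, the bag of $t_1$ contains the joins for all demands of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Apply Proposition~\ref{prop:induction} to $X=E(G)$ with no demands. Select a basis from the resulting family, and turn it into a cycle basis by Observation~\ref{obs:elementary}. Neither step adds an edge to the intersection graph. The cycles through any one edge of $G$ form a clique in this graph, so there are at most $58b$ of them.
\end{proof}

\section{Summary and Open Problems}

We have answered Problem~\ref{prob:main}. The least dual and incidence tree-width under row operations are functionally equivalent to branch-width precisely over the finite fields. For fixed $q$, their worst-case growth is $q^{k+O(\log k)}$. Over all fields they are bounded once a line is excluded, and for cycle spaces of graphs they grow linearly.

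Some quantitative gaps remain. The bounds in Theorem~\ref{thm:finite} differ by a factor of order $kq$. The function that we obtain in Theorem~\ref{thm:general}(a) is a tower of exponentials.

\begin{problem}
Does Theorem~\ref{thm:general}(a) hold with $f(k,\ell)=\ell^{O(k)}$? Is there a bound linear in $k$ for regular matroids?
\end{problem}

Theorem~\ref{thm:graphs} is tight for the tree-width of the intersection graph, but we do not know whether it is tight for the basis number. Cubic graphs of logarithmic girth give a lower bound of only $\Omega(\log k)$.

\begin{problem}
Is the basis number of graphs of tree-width $k$ sublinear in $k$, or even $O(\log k)$?
\end{problem}

Finally, Geniet and Giocanti~\cite{GG} went on from bounded tree-width to all proper minor-closed classes of graphs. Theorem~\ref{thm:finite}(a) provides the first step of the same programme for matroids.

\begin{problem}
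Does every proper minor-closed class of binary matroids admit representations with a bounded number of nonzero entries in each column?
\end{problem}

\end{document}
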